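\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{mathtools}

\newcommand{\fg}{\mathfrak g}
\newcommand{\cod}{{\mathrm{codim}}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}

\title[Subgroup Growth by Counting Roots]{Subgroup Growth in Profinite Chevalley Groups by Counting Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short elementary proof of the bound of Capdeboscq, Kirkina and
Rumynin for the subgroup growth of the first congruence subgroup of a
Chevalley group $\mathbf{G}(\bF_p[[t]])$. The proof extends their stronger
rank $2$ estimate to all higher ranks and to more primes. It consists in
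counting, for each vector of a Chevalley basis, the degrees in which this
vector fails to be a leading term.
\end{abstract}

\maketitle

Write $a_n(G)$ for the number of subgroups of index $n$ in a finitely
generated pro-$p$ group $G$. The rate at which this sequence grows says much
about $G$ (the standard reference is the book of Lubotzky and Segal
\cite{LS}). By a theorem of Lubotzky and Mann \cite{LM}, polynomial growth
characterises the $p$-adic analytic groups. Shalev \cite{Sh} shows that a
bound $n^{c\log_p n}$ with $c<\frac18$ already forces $G$ to be analytic.
This draws attention to the constant $c$ for groups of growth type
$n^{\log n}$.

Natural examples come from the work of Lubotzky and Shalev \cite{LSh}.
Throughout, $\mathbf{G}$ is a simple simply connected Chevalley group scheme
of rank $l$ and dimension $m$, its Lie algebra over $\bF_p$ is $\fg$, and
$$
G(n)\coloneqq\ker\big(\mathbf{G}(\bF_p[[t]])\rightarrow
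\mathbf{G}(\bF_p[t]/(t^n))\big),\qquad n\geq 1 .
$$
For $\mathbf{G}=SL_2$ and odd $p$, Barnea and Guralnick \cite{BG} prove that
$a_{p^k}(G(1))\leq p^{k(k+5)/2}$. Ab\'ert, Nikolov and Szegedy \cite{ANS}
treat general Chevalley groups and obtain the exponent $\frac72k^2+mk$.
Capdeboscq, Kirkina and Rumynin \cite{CKR} lower this exponent when $l\geq2$
and $p$ is {\em tolerable}, which rules out $p=2$ in types $B_l$, $C_l$, $F_4$
and $p=3$ in type $G_2$. Their main theorem states that
\begin{equation}
\label{ckr}
a_{p^k}(G(1))\leq p^{\frac{3+4v}{2}k^2+(m-\frac32-2v)k},
\end{equation}
where $v=v(\fg)>0$ is the {\em ridgeline number}, an invariant defined through
centralisers in $\fg$. It also states that $v$ may be replaced by $0$ if, in
addition, $l=2$ and $p$ is very good.

The purpose of this article is to give a simpler proof of their theorem, in
the following stronger form. We regard $B_2$ as $C_2$.

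\begin{theorem}
\label{theorem::1}
Let $l\geq 2$ and let $p$ be a prime, assumed odd if $\mathbf{G}$ has type
$C_l$. Then for every $k\geq0$
$$
a_{p^k}(G(1))\leq p^{\frac32k^2+(m-\frac32)k}.
$$
In the simply-laced types we even have
$$
a_{p^k}(G(1))\leq p^{k^2+(m-1)k}.
$$
\end{theorem}

Every tolerable prime satisfies our hypothesis, and the exponent in
(\ref{ckr}) exceeds our first exponent by $2vk(k-1)\geq0$. Thus
Theorem~\ref{theorem::1} contains both parts of the main theorem of
\cite{CKR}. We deduce it from a statement about sequences of subspaces.

\begin{theorem}
\label{theorem::2}
Let $l$ and $p$ be as in Theorem~\ref{theorem::1}. Let $U_n$ and $V_n$,
$n\geq1$, be subspaces of $\fg$ with $[U_i,U_j]\subseteq V_{i+j}$ for all
$i,j\geq 1$. If $k\coloneqq\sum_{n\geq1}\cod(U_n)$ is finite, then
$$
\sum_{n\geq1}\cod(V_n)\leq m+4k .
$$
In the simply-laced types $4k$ may be replaced by $3k$.
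\end{theorem}

In \cite{ANS} and \cite{CKR} such a sum is estimated one degree at a time:
one writes $n=i+j$ with $|i-j|\leq1$ and applies a bound for $\cod([U,V])$
valid for arbitrary subspaces $U,V\subseteq\fg$. That bound is the hard part.
It is obtained by algebraic geometry in \cite{ANS}, and its refinement in
\cite{CKR} needs invariant forms, nilpotent orbits in bad characteristic and a
separate analysis of $A_2$, $C_2$ and $G_2$. We neither use nor reprove it.
Instead we estimate the sum one basis vector at a time and use {\em all} the
decompositions $n=i+j$. The pigeonhole principle then suffices, and the only
information needed about $\fg$ is its multiplication table.

The individual tools are old. The passage from groups to graded Lie algebras
in Section~\ref{sec::groups} is due to Lubotzky and Shalev \cite{LSh}, and is
used in \cite{BG,ANS,CKR}. Leading terms are borrowed from the theory of
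Gr\"obner bases; Barnea and Schlage-Puchta \cite{BS} apply them to normal
subgroup growth. Our pigeonhole step is the classical argument that the
conductor of a numerical semigroup is at most twice its number of gaps.
Finally, Salehi Golsefidy \cite{SG} proves an estimate of the same kind as
Theorem~\ref{theorem::2} for all perfect cyclically graded Lie algebras, with
a constant depending on the algebra.

\section{Proof of Theorem~\ref{theorem::1}}
\label{sec::groups}

In this section we take Theorem~\ref{theorem::2} for granted. We use the
standard description of the congruence filtration (cf. \cite{LSh}). The
subgroups $G(n)$ form a base of neighbourhoods of the identity in the pro-$p$
group $G(1)$. Once $\mathbf{G}$ is embedded in a general linear group, the map
$1+t^nX\mapsto X \bmod t$ identifies $G(n)/G(n+1)$ with $\fg$. The group
commutator maps $G(i)\times G(j)$ to $G(i+j)$ and induces the Lie bracket on
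these quotients.

For a closed subgroup $K\leq G(1)$ let $K_n\subseteq\fg$ be the image of
$K\cap G(n)$. Then $|G(1):KG(N+1)|=\prod_{n\leq N}|\fg:K_n|$. Since
$K=\bigcap_N KG(N)$, we get
\begin{equation}
\label{index}
\log_p|G(1):K|=\sum_{n\geq1}\cod(K_n),
\end{equation}
where one side is finite if and only if the other is.

\begin{lemma}
\label{lemma::generators}
Let $H\leq G(1)$ be open of index $p^k$. Its minimal number $d(H)$ of
topological generators is at most $m+3k$, and at most $m+2k$ in the
simply-laced types.
\end{lemma}
\begin{proof}
The Frattini subgroup $F$ of $H$ is closed and contains all commutators of
$H$, so $[H_i,H_j]\subseteq F_{i+j}$. By (\ref{index}) and
Theorem~\ref{theorem::2},
$$
d(H)=\log_p|H:F|=\sum_{n\geq1}\cod(F_n)-k\leq m+3k .
$$
In the simply-laced types the same calculation gives $m+2k$.
\end{proof}

In particular, $G(1)$ is finitely generated, so all its subgroups of finite
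index are open by Serre's theorem \cite[Theorem 1.17]{DDMS}. In a pro-$p$
group every open subgroup of index $p^{k+1}$ lies in a subgroup $H$ of index
$p^k$, and $H$ has $(p^{d(H)}-1)/(p-1)\leq p^{d(H)}$ open subgroups of index
$p$. Hence $a_{p^{k+1}}(G(1))\leq p^{m+3k}a_{p^k}(G(1))$, and by induction
$$
\log_p a_{p^k}(G(1))\leq\sum_{i=0}^{k-1}(m+3i)
=\tfrac32k^2+(m-\tfrac32)k .
$$
In the simply-laced types the sum is $\sum_{i=0}^{k-1}(m+2i)=k^2+(m-1)k$.
\qed

\section{Sums of roots and small primes}
\label{sec::roots}

Let $R$ be the root system of $\mathbf{G}$, with simple roots
$\alpha_1,\dots,\alpha_l$ and Weyl group $W$. As $\mathbf{G}$ is simply
connected, $\fg$ has a Chevalley basis consisting of the root vectors
$\ve_\alpha$, $\alpha\in R$, and the elements
$\vh_i=[\ve_{\alpha_i},\ve_{-\alpha_i}]$, $1\leq i\leq l$. If $\alpha$,
$\beta$ and $\alpha+\beta$ are roots, then
\begin{equation}
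\label{chevalley}
[\ve_\alpha,\ve_\beta]=\pm(q+1)\ve_{\alpha+\beta},
\end{equation}
where $q$ is the largest integer with $\beta-q\alpha\in R$ \cite[25.2]{Hum}.

\begin{defn}
A {\em splitting} of a root $\gamma$ is a pair of roots $(\alpha,\beta)$ such
that $\alpha+\beta=\gamma$ and $[\ve_\alpha,\ve_\beta]\neq0$ in $\fg$.
\end{defn}

\begin{lemma}
\label{lemma::roots}
Let $l$ and $p$ be as in Theorem~\ref{theorem::1}. Then every root has a
splitting. Given $f:R\rightarrow\bR_{\geq0}$, let $f^*(\gamma)$ be the minimum
of $f(\alpha)+f(\beta)$ over the splittings $(\alpha,\beta)$ of $\gamma$. Then
$$
\sum_{\gamma\in R}f^*(\gamma)\leq3\sum_{\gamma\in R}f(\gamma),
$$
and in the simply-laced types $3$ may be replaced by $2$.
\end{lemma}
\begin{proof}
Suppose there are $a$ long and $b$ short roots, with $b=0$ in the simply-laced
types. Let $x$ and $y$ be the mean values of $f$ on the long and the short
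roots (put $y=0$ if $b=0$), so that $\sum f=ax+by$.

The group $W$ is transitive on the roots of each length, and by
(\ref{chevalley}) it takes splittings to splittings. So we need just one
splitting $(\alpha,\beta)$ of one root $\gamma$ of each length. Averaging the
inequality $f^*(w\gamma)\leq f(w\alpha)+f(w\beta)$ over $w\in W$ then bounds
the mean of $f^*$ on $W\gamma$ by $2x$, $x+y$ or $2y$, according to the
lengths of $\alpha$ and $\beta$. We use the following splittings.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|l|} \hline
type & long root & short root & $a$ and $b$ & bound for $\sum f^*$\\ \hline
$A_l$, $D_l$, $E_l$ & long $+$ long & none & $b=0$ & $2ax$\\
$B_l$ $(l\geq3)$, $F_4$, $G_2$ & long $+$ long & long $+$ short & $b\leq a$
 & $2ax+b(x+y)\leq3ax+by$\\
$C_2$ & short $+$ short & long $+$ short & $a=b$
 & $2ay+b(x+y)=ax+3by$\\
$C_l$ $(l\geq3)$ & short $+$ short & short $+$ short & $2a\leq b$
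 & $2ay+2by\leq3by$\\ \hline
\end{tabular}
\end{center}

The fourth column holds because $(a,b)$ is $(2l(l-1),2l)$, $(2l,2l(l-1))$,
$(24,24)$ and $(6,6)$ in types $B_l$, $C_l$, $F_4$ and $G_2$ respectively.
The last column gives the lemma, once we check that these splittings exist.
\begin{enumerate}
\item Outside type $C_l$ the long roots contain a subsystem of type $A_2$
(in types $B_l$, $F_4$, $G_2$ they form $D_l$, $D_4$, $A_2$). A base
$\alpha,\beta$ of this subsystem has a long root as its sum, while
$\beta-\alpha$ is too long to be a root. So $q=0$.
\item If $\alpha$ and $\beta$ are adjacent simple roots, $\alpha$ long and
$\beta$ short, then $\alpha+\beta=s_\alpha(\beta)$ is a short root. A
difference of simple roots is not a root, so again $q=0$.
\item In type $C_l$ we take
$2\varepsilon_1=(\varepsilon_1+\varepsilon_2)+(\varepsilon_1-\varepsilon_2)$.
Here $q=1$, so this is a splitting since $p$ is odd. For $l\geq3$ we also take
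$\varepsilon_1-\varepsilon_3=(\varepsilon_1-\varepsilon_2)
+(\varepsilon_2-\varepsilon_3)$, where $q=0$.\qedhere
\end{enumerate}
\end{proof}

\section{Proof of Theorem~\ref{theorem::2}}
\label{sec::count}

In every characteristic $\fg$ is graded by the root lattice:
$\fg=\bigoplus_{\lambda}\fg_\lambda$, where $\fg_\alpha=\bF_p\ve_\alpha$ for
$\alpha\in R$, the space $\fg_0$ is spanned by the $\vh_i$, and all other
components are zero. Order the root lattice lexicographically, so that the
order is total and compatible with addition, and put
$\fg_{>\lambda}\coloneqq\bigoplus_{\mu>\lambda}\fg_\mu$. The space of
{\em leading terms} of a subspace $U\subseteq\fg$ is
$$
\widehat U\coloneqq\bigoplus_\lambda\ \fg_\lambda\cap(U+\fg_{>\lambda}).
$$
Its summands are isomorphic to the successive quotients of the filtration of
$U$ by the subspaces $U\cap(\fg_\lambda+\fg_{>\lambda})$. Therefore
$\dim\widehat U=\dim U$. Moreover,
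\begin{equation}
\label{leading}
[\widehat U_i,\widehat U_j]\subseteq\widehat V_{i+j}.
\end{equation}
Indeed, let $\vx\in\fg_\lambda$ and $\vy\in\fg_\mu$ satisfy $\vx+\vx'\in U_i$
and $\vy+\vy'\in U_j$ for some $\vx'\in\fg_{>\lambda}$ and
$\vy'\in\fg_{>\mu}$. Then $[\vx,\vy]\in\fg_{\lambda+\mu}$ is congruent to
$[\vx+\vx',\vy+\vy']\in V_{i+j}$ modulo $\fg_{>\lambda+\mu}$.

For a root $\alpha$ let $f(\alpha)$ be the number of $n\geq1$ with
$\ve_\alpha\notin\widehat U_n$. Since $\widehat U_n$ is graded, it misses at
most $\cod(U_n)$ of the vectors $\ve_\alpha$. Thus
\begin{equation}
\label{total}
\sum_{\alpha\in R}f(\alpha)\leq k .
\end{equation}

The key observation is that for any roots $\alpha$ and $\beta$
\begin{equation}
\label{pigeon}
[\ve_\alpha,\ve_\beta]\in\widehat V_n
\quad\text{whenever}\quad n>1+f(\alpha)+f(\beta).
\end{equation}
To see this, consider the $n-1$ indices $i=1,\dots,n-1$. At most $f(\alpha)$
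of them have $\ve_\alpha\notin\widehat U_i$, and at most $f(\beta)$ of them
have $\ve_\beta\notin\widehat U_{n-i}$. Some index $i$ has neither defect, and
(\ref{leading}) applies with $j=n-i$.

By (\ref{pigeon}), the vector $\ve_\gamma$ lies outside $\widehat V_n$ for at
most $1+f^*(\gamma)$ values of $n$, and the vector $\vh_i$ for at most
$1+f(\alpha_i)+f(-\alpha_i)$ values of $n$. The codimension of
$\widehat V_n$, which equals that of $V_n$, is at most the number of basis
vectors outside $\widehat V_n$. Summing over $n$, and using $m=|R|+l$,
Lemma~\ref{lemma::roots} and (\ref{total}), we obtain
$$
\sum_{n\geq1}\cod(V_n)\leq
m+\sum_{\gamma\in R}f^*(\gamma)
+\sum_{i=1}^l\big(f(\alpha_i)+f(-\alpha_i)\big)
\leq m+3k+k .
$$
In the simply-laced types Lemma~\ref{lemma::roots} replaces $3k$ by $2k$.
This proves Theorem~\ref{theorem::2}, and with it Theorem~\ref{theorem::1}.
\qed

\end{document}
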